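\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathptmx}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pt}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ka}{\kappa}
\newcommand{\va}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\endProof{{\hfill$\Box$}}

\begin{document}

\title{\textbf{Global boundedness in a three-dimensional chemotaxis-consumption system with tensor-valued sensitivity and Robin boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We study bacteria that consume oxygen and respond to its gradient through a matrix-valued sensitivity, in a smooth bounded domain of $\R^3$ whose boundary supplies oxygen by a Robin condition. For the parabolic-elliptic system we prove that every nonnegative continuous initial density gives a global bounded classical solution. The sensitivity only has to be smooth and bounded, and no smallness, symmetry, sign or entropy structure is assumed. This was known in the plane, and in higher dimensions for radial solutions with scalar sensitivity. The same conclusion holds for the fully parabolic system when the oxygen relaxation time is below a threshold depending on the data.

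\noindent
{\sc MSC}: 35A01, 35B45, 35K55, 35Q92, 92C17

\noindent
{\sc Keywords}: Chemotaxis, Tensor-valued sensitivity, Robin boundary conditions, Global boundedness, Wiener criterion
\end{quote}

\section{Introduction}
\textbf{Chemotaxis with rotational flux.}
Bacteria that swim near a surface follow curved paths, so their mean drift need not be parallel to the gradient of the attractant. Xue and Othmer \cite{XO} showed that this leads to a matrix-valued sensitivity. For a cell density $u(x,t)$ and an oxygen concentration $v(x,t)$ consumed by the cells, the model is
\be\label{e1}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot\big(u\,S(x,u,v)\nabla v\big),\quad & x\in\Om,\ t>0,\\
\tau v_t=\Delta v-uv, & x\in\Om,\ t>0.
\end{array}
\right.
\ee
Here $\tau\geq0$ is the relaxation time of the oxygen, and $\tau=0$ is the quasi-static model.

When $S$ is a positive constant scalar, \eqref{e1} has an entropy built from $\int u\log u$ and $\int|\nabla v|^2/v$. Under homogeneous Neumann conditions it gives global weak solutions in three dimensions \cite{TW}. Very recently Shi, Wang and Yang \cite{SWY1,SWY2} used it to obtain global classical solutions for large data in every dimension. For a general matrix $S$ no such entropy is available. The known results for $\tau>0$ include classical solutions for small data \cite{LSWX,CL} and generalized solutions for large data \cite{W15}. In the plane, the structural conditions relating sensitivity and consumption have recently been removed in \cite{planar}.
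\newline
~\\
\textbf{Oxygen supply through the boundary.}
In experiments such as those of \cite{Tuval}, oxygen enters the fluid from the air. Braukhoff \cite{Br} modelled this by a Robin condition, which we combine with the no-flux condition for the cells:
\be\label{e2}
\left\{
\begin{array}{ll}
\big(\nabla u-uS(x,u,v)\nabla v\big)\cdot\nu=0,\quad \pt_\nu v=\ka(x)\big(\lambda(x)-v\big),\quad & x\in\pt\Om,\ t>0,\\
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), & x\in\Om.
\end{array}
\right.
\ee
The function $\lambda$ is the saturation level and $\ka$ is the exchange rate. For constant scalar $S$, steady states were studied in \cite{BL} and the coupling to a fluid in \cite{BT}. Fuest, Lankeit and Mizukami \cite{FLM} treated $\tau=0$ and $S=I$, where the attractive sign of the flux is favourable.

The closest work is that of Ahn, Kang and Kim \cite{AKK}. For $\tau=0$ and the Robin condition they obtained global bounded classical solutions for general tensor-valued $S$ in two dimensions. In higher dimensions they did so for scalar $S$ and radial data in a ball. Some restriction on the model is needed, because radial solutions of related repulsive systems with singular sensitivity can blow up \cite{WW}. To our knowledge, the three-dimensional problem with a general bounded $S$ and large data has remained open.
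\newline
~\\
\textbf{The three-dimensional problem.}
We settle this problem. The planar proof in \cite{AKK} rests on the smallness of $\int_{B_r}|\nabla v|^2$ for small $r$. In three dimensions the scale-invariant quantity is $r^{-1}\int_{B_r}|\nabla v|^2$. It is bounded but not known to be small, and conservation of mass is supercritical. In particular, nothing obviously prevents a tiny aggregate from travelling much faster than diffusion and sharpening on its way.

Our argument shows that such an aggregate leaves a trail. A backward Schr\"odinger equation with the squared drift as potential shows that a fixed fraction of the cells escapes from every place of strong consumption. Hence a density peak of width $\delta$ forces a consumption of order at least $R/\log(R/\delta)$ around it at every larger scale $R$. On the other hand, the Newtonian potential of the consumption is bounded, because $v\geq0$. The two facts are incompatible for small $\delta$, since $\sum 1/j$ diverges. This is the series that appears in Wiener's criterion \cite{Wi} for a line segment in $\R^3$.

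The proof also uses the Feynman--Kac formula, a selection of cylinders in the manner of Frostman's lemma, and the gradient estimate of Boccardo and Gallou\"et \cite{BG}. The idea of passing from $\tau=0$ to small $\tau>0$ was used for another chemotaxis system by Fujie and Senba \cite{FS}.

Section 2 fixes the notation and states the results. Section 3 proves the a priori estimate, Theorem \ref{t1}. Section 4 deduces global existence, Theorem \ref{t2}.

\section{Main Results}
Throughout, $\Om\subset\R^3$ is a bounded domain with smooth boundary and outward normal $\nu$, and
\be\label{h1}
\ka,\lambda\in C^\infty(\pt\Om),\qquad \ka\geq0,\quad\ka\not\equiv0,\quad\lambda>0.
\ee
\textbf{Notation.} We write $B_r(x)=\{y\in\Om:|y-x|<r\}$. For $z=(x,t)$ and $z'=(x',t')$ we use the parabolic metric
\[
d(z,z')=\max\{|x-x'|,\,|t-t'|^{1/2}\}.
\]
Lebesgue measure is denoted by $|\cdot|$. In Section 3, positive constants $c$, $C$, with or without indices, depend only on $\Om$, $\ka$, $\lambda$ and the numbers $K$, $M_0$ of Theorem \ref{t1}, unless another dependence is indicated.

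We use the following classical bounds for the Neumann heat kernel $\Gamma(t,x,y)$ of $\Om$; see \cite{LSU,EI,GS}.

\begin{lemma}\label{l0}
For $0<t\leq1$, $x,y\in\Ob$ and $0\leq j,k,l\leq2$,
\[
\Gamma\geq c\,t^{-\frac32}e^{-C|x-y|^2/t},\qquad
|\pt_t^j\nabla_x^k\nabla_y^l\Gamma|\leq C\,t^{-\frac{3+2j+k+l}{2}}e^{-c|x-y|^2/t}.
\]
\end{lemma}

Our first result is an estimate that uses only the size of the drift.

\begin{theorem}\label{t1}
Assume \eqref{h1} and let $K,M_0,T_0>0$. Let $b$ be a bounded continuous vector field on $\Ob\times(0,T_0]$ that is $C^1$ in $x$. Let $0\leq u\in C(\Ob\times[0,T_0])\cap C^{2,1}(\Ob\times(0,T_0])$ and $v$ satisfy
\be\label{e3}
\left\{
\begin{array}{lll}
u_t=\Delta u-\nabla\cdot(ub),\quad & \Delta v=uv\quad & \text{in }\Om,\\
(\nabla u-ub)\cdot\nu=0, & \pt_\nu v=\ka(\lambda-v)\quad & \text{on }\pt\Om.
\end{array}
\right.
\ee
Suppose that $u(\cdot,0)\leq M_0$ and
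\be\label{h2}
|b|\leq K(1+|\nabla v|).
\ee
Then $u\leq C$ on $\Ob\times[0,T_0]$, where $C$ depends only on $\Om$, $\ka$, $\lambda$, $K$ and $M_0$.
\end{theorem}

For the nonlinear problem we assume
\be\label{h3}
S\in C^2\big(\Ob\times[0,\infty)^2;\R^{3\times3}\big),\qquad
\sup_{x\in\Ob,\ u\geq0,\ 0\leq v\leq A}|S(x,u,v)|<\infty\quad\text{for every }A>0.
\ee
A classical solution of \eqref{e1}--\eqref{e2} on $[0,T)$ is a nonnegative pair, continuous on $\Ob\times[0,T)$, with $\nabla v$ locally bounded there, for which all derivatives in \eqref{e1}--\eqref{e2} are continuous on $\Ob\times(0,T)$ and the equations hold pointwise.

\begin{theorem}\label{t2}
Assume \eqref{h1} and \eqref{h3}, and let $0\leq u_0\in C(\Ob)$.\\
(i) If $\tau=0$, then \eqref{e1}--\eqref{e2} has a unique global classical solution, and
\be\label{bd}
\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Om)}+\|v(t)\|_{W^{1,\infty}(\Om)}\big)<\infty.
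\ee
(ii) Let also $0\leq v_0\in C^1(\Ob)$. There is $\tau_0>0$, depending on $\Om$, $\ka$, $\lambda$, $S$, $\|u_0\|_{L^\infty}$ and $\|v_0\|_{C^1}$, such that for $0<\tau\leq\tau_0$ problem \eqref{e1}--\eqref{e2} has a unique global classical solution. It satisfies \eqref{bd} uniformly in $\tau$.
\end{theorem}

\begin{rem}\em
The matrix $S$ may be attractive, repulsive or rotational, and it need not vanish near $\pt\Om$ or decay for large $u$. The domain need not be convex. We do not treat large data for a fixed $\tau>0$, a Dirichlet condition for $v$, or dimensions above three. The dimension enters through the fact that a segment has a divergent Wiener series in $\R^3$.
\end{rem}

\section{Proof of Theorem \ref{t1}}
Lemma \ref{l1} collects the elliptic estimates, and Lemma \ref{l2} locates a density peak at which oxygen is present. Lemmas \ref{l3}--\ref{l6} show that small consumption around this peak confines the strong activity in the past to a set with small one-dimensional projections. Lemmas \ref{l7} and \ref{l8} then carry the smallness to smaller scales. The theorem is proved at the end of the section.

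The mass $\int_\Om u$ is conserved, and $0<v\leq\|\lambda\|_{L^\infty}$ by the maximum principle. We measure the consumption at scale $r$ by
\[
E_r(x,t)=r+r^2\int_\Om\frac{(uv)(y,t)}{(r+|x-y|)^3}\,dy.
\]
Directly from the definition,
\be\label{a1}
\int_{B_r(x)}uv\leq8rE_r,\qquad E_{\Lambda r}\leq\Lambda^2E_r\quad\text{for }\Lambda\geq1.
\ee

\begin{lemma}\label{l1}
For $x\in\Ob$, $0<t\leq T_0$ and $0<r\leq1$ the following hold.\\
(i) We have
\be\label{a2}
\int_\Om\frac{(uv)(y,t)}{|x-y|}\,dy\leq C,\qquad\sum_{j\geq0}E_{2^{-j}r}(x,t)\leq C.
\ee
(ii) There are a number $k$ and a function $P$ such that, for $y\in\overline{B_{2r}(x)}$,
\be\label{a3}
|v(y,t)+P(y)-k|\leq CE_r^{1/2},\qquad0\leq P(y)\leq C\int_{B_{4r}(x)}\frac{(uv)(y',t)}{|y-y'|}\,dy'.
\ee
(iii) We have
\be\label{a4}
\int_{B_r(x)}|b|^2\leq CrE_r,\qquad\int_{B_r(x)}u|b|\leq C\|u(t)\|_{L^\infty}^{3/4}r^{3/2}.
\ee
These two bounds also hold for $r>1$.\\
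(iv) $\|\nabla v(t)\|_{L^\infty}+\|b(t)\|_{L^\infty}\leq C(1+\|uv(t)\|_{L^\infty})^{1/2}$.
\end{lemma}

\begin{proof}
Let $N(x,y)$ be the Neumann function of $-\Delta$. By Lemma \ref{l0} and the spectral gap, after adding a constant we have
\[
\frac{c}{|x-y|}\leq N(x,y)\leq\frac{C}{|x-y|},\qquad|\nabla_xN(x,y)|\leq\frac{C}{|x-y|^2}.
\]
Since $\int_\Om uv=\int_{\pt\Om}\ka(\lambda-v)$, the added constant does not affect the formula
\[
v(x)=\frac1{|\Om|}\int_\Om v-\int_\Om N(x,y)\,uv\,dy+\int_{\pt\Om}N(x,y)\,\ka(\lambda-v)\,dS.
\]
The boundary integral is bounded in $C^{1/2}(\Ob)$, because its density is bounded. As $v$ is bounded too, the first part of \eqref{a2} follows. The second part follows from $\sum_j\rho_j^2(\rho_j+s)^{-3}\leq C/s$, where $\rho_j=2^{-j}r$.

For (ii), let $P(y)=\int_{B_{4r}(x)}N(y,y')\,uv\,dy'$ and $k=v(x)+P(x)$. On $B_{2r}(x)$ the boundary integral oscillates by at most $Cr^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{a2}, the remaining volume integral oscillates by at most
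\[
Cr\int_{\Om\setminus B_{4r}(x)}\frac{uv}{|x-y'|^2}
\leq Cr\Big(\int_{\Om\setminus B_{4r}(x)}\frac{uv}{|x-y'|^3}\Big)^{1/2}\leq CE_r^{1/2}.
\]
This gives \eqref{a3}.

For (iii), note that $|k|+P\leq C$ and $\int_{B_{2r}(x)}P\leq Cr^3E_r$. Hence $\int_{B_{2r}(x)}|v-k|^2\leq Cr^3E_r$. Let $\chi$ be a standard cutoff between the balls of radii $r$ and $2r$ about $x$. Testing $\Delta v=uv$ with $(v-k)\chi^2$ gives
\[
\int_{B_r(x)}|\nabla v|^2\leq\frac{C}{r^2}\int_{B_{2r}(x)}|v-k|^2+C\int_{B_{2r}(x)}uv+Cr^2\leq CrE_r.
\]
With \eqref{h2} this is the first bound in \eqref{a4}. Next, test $\Delta v^{3/2}\geq\frac34v^{-1/2}|\nabla v|^2$ with $\chi$ and integrate by parts twice. This gives $\int_{B_r(x)}v^{-1/2}|\nabla v|^2\leq Cr$. By H\"older's inequality,
\[
\int_{B_r(x)}u|\nabla v|\leq\|u\|_{L^\infty}^{3/4}\Big(\int_{B_r(x)}uv\Big)^{\frac14}\Big(\int_{B_r(x)}\frac{|\nabla v|^2}{v^{1/2}}\Big)^{\frac12}|B_r(x)|^{\frac14}
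\leq C\|u\|_{L^\infty}^{3/4}r^{3/2}.
\]
Conservation of mass gives $\int_{B_r(x)}u\leq C\|u\|_{L^\infty}^{3/4}r^{9/4}$, and the second bound follows. For $r>1$, cover $\Om$ by finitely many unit balls.

Finally, the local $W^{2,4}$ estimate for the Robin problem, rescaled to balls of radius $\rho\leq1$, gives
\[
\|\nabla v\|_{L^\infty}\leq C\rho\|uv\|_{L^\infty}+C/\rho.
\]
The choice $\rho=(1+\|uv\|_{L^\infty})^{-1/2}$ proves (iv).
\end{proof}

We now put
\[
M=\max_{\Ob\times[0,T_0]}u,\qquad\delta=M^{-1/2}.
\]

\begin{lemma}\label{l2}
There are constants $M_1$, $t_*$ and $c_*$ with the following property. If $M\geq M_1$, there is a point $z_0=(x_0,T)$ with $t_*\leq T\leq T_0$ and
\be\label{a5}
v(z_0)\geq c_*,\qquad E_\delta(z_0)\geq c_*.
\ee
\end{lemma}

\begin{proof}
We use Duhamel's formula
\be\label{a6}
u(x,t)=\int_\Om\Gamma(t-t_1,x,y)u(y,t_1)\,dy+\int_{t_1}^t\!\int_\Om\nabla_y\Gamma(t-s,x,y)\cdot(ub)(y,s)\,dy\,ds.
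\ee
With $t_1=0$, Lemma \ref{l1}(iv) and a continuity argument give $t_*\in(0,1]$ such that $u\leq2M_0+1$ for $t\leq t_*$.

Let $A=\max_{\Ob\times[0,T_0]}uv$ and $\delta_1=(1+A)^{-1/2}$. Take $t_1=\max\{t-1,0\}$ in \eqref{a6}. The first term is at most $C$. We estimate the second in two ways, by Lemma \ref{l1}(iv) and by \eqref{a4} on dyadic balls. For $0<\va<1$, splitting the time integral at $\va^2\delta_1^2$ gives
\[
M\leq C+C\int_0^1\min\{M\delta_1^{-1}s^{-1/2},\,M^{3/4}s^{-5/4}\}\,ds\leq C+C\va M+CM^{3/4}(\va\delta_1)^{-1/2}.
\]
Fixing $\va$ small, we obtain $M\leq C(1+A)$. So $A\geq cM$ if $M$ is large.

Let $z_0=(x_0,T)$ be a point where $uv=A$. Then $v(z_0)\geq c$ and $u(z_0)\geq cM$, and hence $T\geq t_*$ for large $M$. Moreover $|\nabla v|+|b|\leq C/\delta$. Formula \eqref{a6} with $t_1=T-\delta^2$ therefore gives
\[
|u(x,T)-u(x_0,T)|\leq CM\big(|x-x_0|/\delta\big)^{1/2}\quad\text{for }x\in B_\delta(x_0).
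\]
Thus $(uv)(\cdot,T)\geq c\delta^{-2}$ on $B_{c\delta}(x_0)$, which implies $E_\delta(z_0)\geq c$.
\end{proof}

From now on we assume $M\geq M_1$, fix this point $z_0$, and write $E_r=E_r(z_0)$. We set $r_0=\frac14\sqrt{t_*}$ and enlarge $M_1$ so that $\delta\leq r_0$. Define
\[
D(z,\rho)=\{z'\in\Om\times(0,T]:d(z,z')<\rho\},\qquad Q_r=D(z_0,r).
\]
Let $d\mu=uv\,dx\,dt$ on $\Om\times(0,T]$, and let $\mu_T$ be the measure $(uv)(x,T)\,dx$ on the slice $\Om\times\{T\}$. By \eqref{a2} and $uv\leq C\delta^{-2}$,
\be\label{a7}
\frac{\mu(D(z,\rho))}{\rho^3}+\frac{\mu_T(D(z,\rho))}{\rho}\leq C\min\Big\{1,\frac{\rho^2}{\delta^2}\Big\}.
\ee

\begin{lemma}\label{l3}
For every cylinder $D=D(z,\rho)$ and every point $z''$,
\be\label{a8}
\int_D\!\int_D\frac{d\mu(z_1)\,d\mu(z_2)}{d(z_1,z_2)^3}\leq C\mu(D),\qquad\int_D\frac{d\mu(z_1)}{d(z_1,z'')}\leq C\rho^2.
\ee
\end{lemma}

\begin{proof}
The second bound follows by integrating \eqref{a2} in time. For the first, write $\mu|_D=\sigma_t\,dt$. Let $\varrho$ run through the powers of $2$. Then
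\[
d\big((x,t),(y,s)\big)^{-3}\leq C\sum_\varrho\varrho^{-3}\,\mathbf 1_{\{|t-s|<\varrho^2\}}\mathbf 1_{\{|x-y|<\varrho\}}.
\]
Partition $\R^3$ into cubes $q$ of side $\varrho$. We have
\[
(\sigma_t\otimes\sigma_s)\{|x-y|<\varrho\}\leq C\sum_q\big(\sigma_t(q)^2+\sigma_s(q)^2\big),\qquad
\sum_q\sigma_t(q)^2\leq(\sigma_t\otimes\sigma_t)\{|x-y|\leq2\varrho\}.
\]
Integration in the remaining time variable contributes a factor $2\varrho^2$. So the double integral is at most
\[
C\int\sum_\varrho\varrho^{-1}(\sigma_t\otimes\sigma_t)\{|x-y|\leq2\varrho\}\,dt
\leq C\int\!\!\iint\frac{d\sigma_t(x)\,d\sigma_t(y)}{|x-y|}\,dt\leq C\mu(D),
\]
by \eqref{a2}.
\end{proof}

We next introduce the backward equation. Fix $0<r\leq r_0$. Let $0\leq\chi_0\leq1$ be smooth, equal to $1$ on $B_{3r/2}(x_0)$ and equal to $0$ outside $B_{2r}(x_0)$. Put $g=\chi_0\,v(\cdot,T)/\|\lambda\|_{L^\infty}$. For a bounded measurable $V\geq|b|^2$, let $h=h_V$ solve
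\be\label{a9}
h_t+\Delta h=Vh\quad\text{in }\Om\times(T-r^2,T),\qquad\pt_\nu h=0,\qquad h(\cdot,T)=g.
\ee
Then $0\leq h\leq1$. For $z=(x,t)\in Q_r$ define
\[
\G V(z)=\int_t^T\!\!\int_\Om\Gamma(s-t,x,y)V(y,s)\,dy\,ds,
\]
\[
\Psi(z)=\int_{Q_{2r}}\frac{d\mu(z')}{d(z,z')^3},\qquad\pi(z)=\int_{Q_{4r}}\frac{d\mu_T(z')}{d(z,z')}.
\]

\begin{lemma}\label{l4}
(i) The function $w=uh^2$ is a weak solution of
\be\label{a10}
w_t-\Delta w=F-\nabla\cdot H,\qquad(\nabla w-H)\cdot\nu=0,
\ee
where $F\geq u(Vh^2+|\nabla h|^2)$ and $|H|^2\leq CwF$. Moreover,
\be\label{a11}
\sup_{T-r^2\leq t\leq T}\int_\Om w+\int_{T-r^2}^T\int_\Om F\leq CrE_r.
\ee
(ii) $\G(|b|^2)\leq C(1+\Psi)$ on $Q_r$.\\
(iii) There is a constant $\va_1$ such that, if $E_r\leq\va_1$, $z\in Q_r$ and $\pi(z)\leq\va_1$, then
\be\label{a12}
h(z)\geq c\,e^{-C\G V(z)}.
\ee
\end{lemma}

\begin{proof}
A direct computation gives \eqref{a10} with
\[
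H=uh^2b+4uh\nabla h,\qquad F=u(\pt_t+\Delta+b\cdot\nabla)h^2=2u\big(Vh^2+|\nabla h|^2+h\,b\cdot\nabla h\big).
\]
Since $2h|b||\nabla h|\leq Vh^2+|\nabla h|^2$, the stated bounds on $F$ and $H$ hold. Integrating \eqref{a10}, we get
\[
\int_\Om w(t)+\int_t^T\!\!\int_\Om F=\int_\Om u(T)g^2\leq C\int_{B_{2r}(x_0)}(uv)(T)\leq CrE_r.
\]
This proves (i).

For (ii), use \eqref{a4} on the balls $B_{2^j\sqrt s}(x)$, together with \eqref{a1} and the Gaussian bound. This gives
\[
\int_\Om\Gamma(s,x,y)|b(y,t+s)|^2dy\leq\frac{C}{s}E_{\sqrt s}(x,t+s)
=\frac{C}{\sqrt s}+C\int_\Om\frac{(uv)(y,t+s)}{(\sqrt s+|x-y|)^3}\,dy.
\]
Integrate over $0<s<T-t\leq r^2$. The points $y\notin B_{2r}(x_0)$ satisfy $|x-y|\geq r$, so they contribute at most $C$ by \eqref{a2}. The other points contribute at most $C\Psi(z)$.

For (iii), let $h_0(x,t)=\int_\Om\Gamma(T-t,x,y)g(y)\,dy$. Apply \eqref{a3} with centre $x_0$ at time $T$. Since $P\geq0$ and $v(z_0)\geq c_*$, we have $k\geq c_*-CE_r^{1/2}$. So for small $\va_1$,
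\[
v(\cdot,T)\geq\tfrac12c_*-P\quad\text{on }B_{2r}(x_0).
\]
Lemma \ref{l0} gives, for $z\in Q_r$,
\[
\int_{B_{3r/2}(x_0)}\Gamma(T-t,x,y)\,dy\geq c,\qquad\int_{B_{2r}(x_0)}\Gamma(T-t,x,y)P(y)\,dy\leq C\pi(z).
\]
Hence $h_0(z)\geq c-C\pi(z)\geq c/2$ if $\va_1$ is small enough.

Let $X$ be the reflected Brownian motion with generator $\Delta$, started from $x$ at time $t$, and let $Y=\int_t^TV(X_s,s)\,ds$. The Feynman--Kac formula gives $h(z)=\mathbb E[g(X_T)e^{-Y}]$. Jensen's inequality with the weight $g(X_T)/h_0(z)$, together with $g\leq1$ and $\mathbb EY=\G V(z)$, yields
\[
h(z)\geq h_0(z)\exp\Big(-\frac{\G V(z)}{h_0(z)}\Big).
\]
This proves \eqref{a12}.
\end{proof}

A first consequence is that the consumption at time $T$ controls the consumption before $T$.

\begin{lemma}\label{l5}
For $0<r\leq r_0$,
\be\label{a13}
\mu(Q_r)\leq Cr^3E_r,\qquad\iint_{Q_r}|b|^2\leq Cr^3E_r^{1/2}.
\ee
\end{lemma}

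\begin{proof}
Let $a(r)=r^{-3}\mu(Q_r)$. We claim that
\be\label{a14}
a(r)\leq CE_r+\tfrac18a(2r).
\ee
If $E_r>\va_1$, this follows from \eqref{a7}. Otherwise take $V=|b|^2$. By Lemma \ref{l3} and Chebyshev's inequality,
\[
\mu(Q_r\cap\{\pi>\va_1\})\leq Cr^2\mu_T(Q_{4r})\leq Cr^3E_r,\qquad\mu(Q_r\cap\{\Psi>\Lambda\})\leq C\Lambda^{-1}\mu(Q_{2r}).
\]
Fix $\Lambda$ so that $C\Lambda^{-1}\leq1/64$ in the last bound. On the rest of $Q_r$ we have $h\geq c$ by Lemma \ref{l4}(ii) and (iii). By \eqref{a11}, that set has $\mu$-measure at most $C\iint_{Q_r}w\leq Cr^3E_r$. This proves \eqref{a14}.

Iterate \eqref{a14} until the radius exceeds $r_0$, and use $E_{2^jr}\leq4^jE_r$ and \eqref{a7}. We find $a(r)\leq CE_r+Cr^3\leq CE_r$.

Next, \eqref{a4} gives
\[
r^{-3}\iint_{Q_r}|b|^2\leq Cr+C\sum_{j\geq0}(2^jr)^{-3}\int_{T-r^2}^T\int_{B_{2^jr}(x_0)}uv.
\]
The $j$-th term is at most $C4^{-j}$ by \eqref{a2}. It is also at most $C4^jE_r$. For $2^jr\leq r_0$ this follows from the first part, and for $2^jr>r_0$ from $4^jE_r\geq r_0$. Since $\sum_j\min\{4^{-j},4^jE_r\}\leq CE_r^{1/2}$, the lemma follows.
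\end{proof}

The next lemma is the main step. It is essential that its bound is linear in $LE_r$.

\begin{lemma}\label{l6}
There are constants $\va_3$ and $c_1$ with the following property. Suppose that
\be\label{a15}
\delta\leq r\leq r_0,\qquad L\geq\max\{1,\log(r/\delta)\},\qquad LE_r\leq\va_3.
\ee
Then there is a set $\B\subset Q_{r/2}$ such that:\\
(i) $h_{|b|^2}\geq c_1$ on $Q_{r/2}\setminus\B$;\\
(ii) if $\phi:Q_{r/2}\to\R$ satisfies $|\phi(z)-\phi(z')|\leq d(z,z')$, then $\phi(\B)$ lies in a finite union $J$ of closed intervals with $|J|\leq CrLE_r$.
\end{lemma}

\begin{proof}
We first choose a small constant $\va_2$, and then $\va_3\leq\va_1$ much smaller than $\va_2$. Call $\rho=2^{-j}r$, $j\geq1$, an \emph{active scale} at $z\in Q_{r/2}$ if
\be\label{a16}
\mu(D(z,\rho))>\frac{\rho^3}{L}\qquad\text{or}\qquad\mu_T(D(z,\rho))>\frac{\va_2\rho}{L}.
\ee
By \eqref{a1}, \eqref{a13} and \eqref{a15}, the scale $r/2$ is never active. By \eqref{a7}, the active scales have a positive lower bound. Let $\B$ be the set of points that have an active scale, and let $\rho(z)\leq r/4$ be the largest active scale at $z\in\B$.

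There are at most $CL$ scales between $\delta$ and $r$. For the smaller ones we use \eqref{a7}. Thus, summing over the scales that are not active at $z$,
\be\label{a17}
\sum\frac{\mu(D(z,\rho))}{\rho^3}\leq C,\qquad\sum\frac{\mu_T(D(z,\rho))}{\rho}\leq C\va_2^{1/2}.
\ee
If $z\in Q_{r/2}\setminus\B$, a dyadic decomposition and \eqref{a17} give $\Psi(z)\leq C$ and $\pi(z)\leq C\va_2^{1/2}+CE_r\leq\va_1$. Part (i) now follows from Lemma \ref{l4}(ii) and (iii).

\emph{Selection of cylinders.} Apply Vitali's covering lemma to the intervals
\[
I_z=\big(\phi(z)-2\rho(z),\,\phi(z)+2\rho(z)\big),\qquad z\in\B.
\]
We obtain finitely many disjoint intervals $I_{z_i}$ whose closed fivefold dilates cover $\phi(\B)$. Let $J$ be the union of these dilates. Write $\rho_i=\rho(z_i)$, $D_i=D(z_i,\rho_i)$ and $d_{ij}=d(z_i,z_j)$. It suffices to prove
\be\label{a18}
\sum_i\rho_i\leq CrLE_r.
\ee
The intervals are disjoint and $\phi$ is $1$-Lipschitz. Hence, for every $j$ and every $\varrho>0$,
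\be\label{a19}
d_{ij}\geq2(\rho_i+\rho_j)\quad(i\neq j),\qquad\sum_{i\neq j,\ d_{ij}\leq\varrho}\rho_i\leq\varrho.
\ee
In particular the $D_i$ are disjoint subsets of $Q_r$. The indices for which the second inequality in \eqref{a16} holds at $(z_i,\rho_i)$ contribute at most $L\mu_T(Q_r)/\va_2\leq CrLE_r$ to \eqref{a18}. We discard them. From now on $\mu(D_i)>\rho_i^3/L$ for all $i$.

\emph{The enlarged potential.} We use Lemma \ref{l4} with
\[
V=|b|^2+V_1,\qquad V_1=\sum_j\rho_j^{-2}\mathbf 1_{D_j}.
\]
The heat kernel is bounded by $Cd^{-3}$. By \eqref{a19}, on $D_i$ we therefore have
\[
\G V_1\leq C(1+A_i),\qquad A_i=\sum_{j\neq i}\frac{\rho_j^3}{d_{ij}^3}.
\]
A dyadic decomposition and \eqref{a19} give $\sum_{i\neq j}\rho_id_{ij}^{-3}\leq C\rho_j^{-2}$ for each $j$. Hence $\sum_i\rho_iA_i\leq C\sum_j\rho_j$. By Chebyshev's inequality, there is a set $\mathcal I$ of indices with
\be\label{a20}
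\G V_1\leq C\ \text{ on }D_i\quad(i\in\mathcal I),\qquad\sum_{i\in\mathcal I}\rho_i\geq\frac12\sum_i\rho_i.
\ee

\emph{A lower bound on $D_i$.} Fix $i\in\mathcal I$ and let $D_i^*=D(z_i,2\rho_i)$. Write $\Psi=\Psi'+\Psi''$ and $\pi=\pi'+\pi''$, where $\Psi'$ and $\pi'$ are the integrals over $D_i^*$. If $z\in D_i$ and $z'\notin D_i^*$, then $d(z,z')\geq\frac12d(z_i,z')$. No scale $\rho\geq2\rho_i$ is active at $z_i$. So \eqref{a17} gives
\[
\Psi''\leq C,\qquad\pi''\leq C\va_2^{1/2}+CE_r\leq\tfrac12\va_1\qquad\text{on }D_i.
\]
Since $2\rho_i$ is not active at $z_i$, Lemma \ref{l3} gives
\[
\int_{D_i}\Psi'\,d\mu\leq C\mu(D_i^*)\leq C\mu(D_i),\qquad
\int_{D_i}\pi'\,d\mu\leq C\rho_i^2\mu_T(D_i^*)\leq C\va_2\,\mu(D_i).
\]
Thus, if $\va_2$ is small, we have $\Psi\leq C$ and $\pi\leq\va_1$ on a subset of $D_i$ of $\mu$-measure at least $\frac12\mu(D_i)$. On this subset $h_V\geq c$, by \eqref{a20} and Lemma \ref{l4}(ii) and (iii). Since $u\geq c\,uv$, we conclude that
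\[
\iint_{D_i}uh_V^2\geq c\,\mu(D_i)\geq c\,\rho_i^3/L.
\]
Finally, \eqref{a11} yields
\[
\frac cL\sum_{i\in\mathcal I}\rho_i\leq\int_{T-r^2}^T\int_\Om uV_1h_V^2\leq CrE_r.
\]
With \eqref{a20} this proves \eqref{a18}.
\end{proof}

In the next two lemmas we assume \eqref{a15}, take $h=h_{|b|^2}$, and use the rescaled variables $(x-x_0)/r$ and $(t-T)/r^2$. In these variables the drift is $\beta=rb$, the cylinder $Q_{\theta r}$ is denoted by $Q'_\theta$, and the ball $B_{\theta r}(x_0)$ by $B'_\theta$. The bounds of Lemma \ref{l0} hold for the kernel $\Gamma'$ of the rescaled domain with the same constants. We put
\[
U=\frac{r^2u}{E_r},\qquad\widetilde U=U\min\Big\{1,\frac{h^2}{c_1^2}\Big\}.
\]
By Lemma \ref{l6}(i),
\be\label{a21}
\widetilde U=U\quad\text{and}\quad\nabla\widetilde U=\nabla U\qquad\text{almost everywhere on }Q'_{1/2}\setminus\B.
\ee

\begin{lemma}\label{l7}
For every measurable $A\subset Q'_1$,
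\be\label{a22}
\iint_A\big(\widetilde U+|\nabla\widetilde U|+\widetilde U|\beta|\big)\leq C|A|^{1/24}.
\ee
Moreover,
\be\label{a23}
\iint_{Q'_1}\widetilde U|\beta|\leq CE_r^{1/96}.
\ee
\end{lemma}

\begin{proof}
Let $W=Uh^2$. By Lemma \ref{l4}(i), on the time interval $(-1,0)$ this function solves \eqref{a10} with rescaled $F$ and $H$ that satisfy
\[
F\geq U(|\beta|^2h^2+|\nabla h|^2),\qquad|H|^2\leq CWF,\qquad\sup_t\int W+\iint F\leq C.
\]
In particular $\iint|H|\leq C$. The kernels $\Gamma'$ and $\nabla_y\Gamma'$ are bounded in $L^{6/5}$ with respect to $(x,t)$ for $0<t<1$, uniformly in $y$. So Duhamel's formula gives $\|W\|_{L^{6/5}}\leq C$.

Following \cite{BG}, test the equation with $\vartheta(W)=1-(1+W)^{-1/10}$. We have $0\leq\vartheta\leq1$ and $\vartheta'(W)|H|^2\leq CF$. Young's inequality gives
\[
\iint\frac{|\nabla W|^2}{(1+W)^{11/10}}\leq C.
\]
By H\"older's inequality,
\[
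\iint_AW\leq C|A|^{1/6},\qquad\iint_A|\nabla W|\leq C\Big(\iint_A(1+W)^{11/10}\Big)^{1/2}\leq C|A|^{1/24},
\]
\[
\iint_A\big(Uh|\nabla h|+W|\beta|\big)\leq C\Big(\iint_AW\Big)^{1/2}\Big(\iint F\Big)^{1/2}\leq C|A|^{1/12}.
\]
Since $\widetilde U=W/\max\{h^2,c_1^2\}$, we have $\widetilde U\leq CW$ and $|\nabla\widetilde U|\leq C(|\nabla W|+Uh|\nabla h|)$. This proves \eqref{a22}.

By \eqref{a13}, the set $Q'_1\cap\{|\beta|>E_r^{1/8}\}$ has measure at most $CE_r^{1/4}$. Apply \eqref{a22} on this set, and use $\iint_{Q'_1}\widetilde U\leq C$ on its complement. This gives \eqref{a23}.
\end{proof}

\begin{lemma}\label{l8}
For each $\theta\in(0,\frac18]$ there is $\va(\theta)\in(0,\va_3]$ with the following property. If \eqref{a15} holds and $LE_r\leq\va(\theta)$, then
\be\label{a24}
\int_{B_{\theta r}(x_0)}u(x,T)\,dx\leq C\theta^3rE_r.
\ee
The constant $C$ does not depend on $\theta$.
\end{lemma}

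\begin{proof}
Let $0\leq\chi\leq1$ be a smooth cutoff that equals $1$ on $Q'_{1/4}$ and vanishes for $|x|\geq\frac38$ and for $t\leq-\frac18$. Put
\[
G(x,t)=\theta^3\,\Gamma'(\theta^2-t,0,x),\qquad\phi=\chi G.
\]
Then $\phi\geq0$, $\phi(\cdot,0)\geq c_2$ on $B'_\theta$, and $\|\phi\|_{C^2}\leq C_\theta$ as a function of $(x,t)$. Lemma \ref{l6}(ii), applied to a multiple of $\phi$, gives a finite union $J$ of closed intervals with
\[
\phi(\B)\subset J,\qquad|J|\leq C_\theta\,\va(\theta).
\]
We may assume that $|J|\leq c_2/2$.

Define $\Xi(s)=|[0,s]\setminus J|$ for $s\geq0$. The function $\Xi(\phi)$ is nonnegative and Lipschitz, it vanishes where $\chi$ does, and it is at least $c_2/2$ on $B'_\theta\times\{0\}$. Its space-time gradient equals $\mathbf 1_{\{\phi\notin J\}}\nabla_{x,t}\phi$ almost everywhere, and so it vanishes almost everywhere on $\B$. We test the equation for $U$ with $\Xi(\phi)$ and use \eqref{a21}:
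\be\label{a25}
\frac{c_2}{2}\int_{B'_\theta}U(x,0)\,dx\leq\iint_{\{\phi\notin J\}}\big(\widetilde U\phi_t-\nabla\widetilde U\cdot\nabla\phi+\widetilde U\beta\cdot\nabla\phi\big)=I_1-I_2+I_3.
\ee
Here all integrals are restricted to $Q'_{1/2}$, and
\[
I_1=\iint\big(\widetilde U\phi_t-\nabla\widetilde U\cdot\nabla\phi\big),\qquad
I_2=\iint_{\{\phi\in J\}}\big(\widetilde U\phi_t-\nabla\widetilde U\cdot\nabla\phi\big),
\]
while $I_3$ is the term containing $\beta$.

Since $G_t+\Delta G=0$ and $\pt_\nu G=0$, we have $\iint(\widetilde U\chi G_t-\nabla(\widetilde U\chi)\cdot\nabla G)=0$. Therefore
\[
I_1=\iint\big(\widetilde UG\chi_t+\widetilde U\nabla\chi\cdot\nabla G-G\nabla\widetilde U\cdot\nabla\chi\big).
\]
On $Q'_{1/2}\setminus Q'_{1/4}$ we have $G+|\nabla G|\leq C\theta^3$. So \eqref{a22} gives $|I_1|\leq C\theta^3$.

The part of $I_2$ where $|\nabla_{x,t}\phi|\leq\theta^3$ is at most $C\theta^3$ in absolute value, again by \eqref{a22}. For the other part, extend $\phi$ to a function on $\R^4$ with $C^2$ norm at most $C_\theta$. The set $Q'_{1/2}\cap\{|\nabla_{x,t}\phi|>\theta^3\}$ is covered by at most $C_\theta$ balls, on each of which one partial derivative of $\phi$ has modulus at least $\theta^3/4$. By Fubini's theorem,
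\[
\big|Q'_{1/2}\cap\{\phi\in J,\ |\nabla_{x,t}\phi|>\theta^3\}\big|\leq C_\theta|J|.
\]
Using \eqref{a22} for $I_2$ and \eqref{a23} for $I_3$, we obtain
\[
|I_2|+|I_3|\leq C\theta^3+C_\theta\,\va(\theta)^{1/24}+C_\theta\,\va(\theta)^{1/96}.
\]
For small $\va(\theta)$ the right-hand side of \eqref{a25} is thus at most $C\theta^3$. In the original variables this is \eqref{a24}.
\end{proof}

\textbf{\emph{Proof of Theorem \ref{t1}}.}
We may assume $M\geq M_1$. Let $\theta=2^{-n}$ with $n\geq3$, and let $\va_*$ be the least of the numbers $\va(2^{-j})$, $3\leq j\leq n$. Suppose that \eqref{a15} holds and $LE_r\leq\va_*$. Split the integral that defines $E_{\theta r}$ into dyadic annuli. By Lemma \ref{l8},
\[
E_{\theta r}\leq\theta r+C\theta^2r^2\sum_{j=3}^n(2^{-j}r)^{-3}\int_{B_{2^{-j}r}(x_0)}(uv)(x,T)\,dx+C\theta^2E_r
\leq(\theta+Cn\theta^2)E_r.
\]
Fix $n$ so large that $\theta+Cn\theta^2\leq1$. This also fixes $\va_*$, and we have $E_{\theta r}\leq E_r$.

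Now let $R=2^j\delta\leq r_0$ with $j\geq1$, and take $L=j$. Suppose that $jE_R\leq\va_*$. The previous step applies successively to $r=R,\theta R,\theta^2R,\dots$ as long as $r\geq\delta$, with the same $L$. It produces $r\in[\theta\delta,\delta)$ with $E_r\leq\va_*/j$. By \eqref{a5} and \eqref{a1},
\[
c_*\leq E_\delta\leq\theta^{-2}E_r\leq\frac{\va_*}{\theta^2j}.
\]
This is impossible if $j\geq j_0$, where $j_0$ is the least integer larger than $\va_*/(\theta^2c_*)$. Hence
\[
E_{2^j\delta}>\frac{\va_*}{j}\qquad\text{for }j_0\leq j\leq\log_2(r_0/\delta).
\]
Summing over $j$ and using \eqref{a2}, we find
\[
\va_*\sum_{j_0\leq j\leq\log_2(r_0/\delta)}\frac1j\leq C.
\]
The harmonic series diverges, so $\log_2(r_0/\delta)\leq C$. Therefore $M=\delta^{-2}\leq C$. No constant in the argument depends on $T_0$.
\endProof

\section{Proof of Theorem \ref{t2}}
We first record a local theory that is uniform in $\tau\in[0,1]$. In this section $c$ and $C(M)$ may depend on the data listed in Theorem \ref{t2}, and $C(M)$ also on $M$. They do not depend on $\tau$ or on the length of the time interval.

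Suppose that $0\leq a\leq M$ and that $z$ solves
\[
\tau z_t-\Delta z+az=f,\qquad\pt_\nu z+\ka z=0
\]
for $t>t_1$. Then
\be\label{b1}
\|z(t)\|_{W^{1,\infty}}\leq C(M)\Big(e^{-c(t-t_1)/\tau}\|z(t_1)\|_{W^{1,\infty}}+\sup_{t_1\leq s\leq t}\|f(s)\|_{L^\infty}\Big).
\ee
For $\tau=0$ the first term is omitted, and \eqref{b1} is the usual elliptic estimate. For $\tau>0$, rescale time by $\tau$. The Robin heat semigroup decays exponentially, because $\ka\not\equiv0$. The comparison principle then gives \eqref{b1} for the $L^\infty$ norm. The gradient bound follows from Duhamel's formula and the standard $L^\infty$ gradient estimates for this semigroup.

\begin{lemma}\label{l9}
For $0\leq\tau\leq1$, problem \eqref{e1}--\eqref{e2} has a unique classical solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $u$ is unbounded on this interval. There is $t_0\in(0,T_{\max})$, independent of $\tau$, with
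\[
u\leq M_0:=2\|u_0\|_{L^\infty}+1\quad\text{on }[0,t_0].
\]
If $u\leq M$ on $[0,T]$, then $\|v(t)\|_{W^{1,\infty}}\leq C(M)$ on $[0,T]$, and
\be\label{b2}
\|u(t)-u(s)\|_{L^\infty}\leq C(M)|t-s|^{1/4}\qquad\text{for }s,t\in[t_0/2,T].
\ee
\end{lemma}

\begin{proof}
Given a continuous function $\bar u$ with $0\leq\bar u\leq M$, let $v[\bar u]$ solve the oxygen problem with $\bar u$ in place of $u$. By the maximum principle, $v[\bar u]$ is nonnegative and bounded above in terms of $\lambda$ and $v_0$ alone. Subtract the harmonic function that satisfies the inhomogeneous Robin condition, and apply \eqref{b1}. Applying it also to differences, we get
\[
\sup_t\|v[\bar u]\|_{W^{1,\infty}}\leq C(M),\qquad
\sup_t\|v[\bar u_1]-v[\bar u_2]\|_{W^{1,\infty}}\leq C(M)\|\bar u_1-\bar u_2\|_{L^\infty}.
\]
Let $u\geq0$ be the weak solution of the linear no-flux problem with initial value $u_0$ and bounded drift $S(x,\bar u,v[\bar u])\nabla v[\bar u]$. In Duhamel's formula \eqref{a6}, the flux term carries a factor $C(M)\sqrt t$. So $\bar u\mapsto u$ is a contraction of
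\[
\{\bar u\in C(\Ob\times[0,t_0]):0\leq\bar u\leq M_0\}
\]
for a time $t_0$ independent of $\tau$. This gives existence, uniqueness and the continuation criterion.

The flux $uS\nabla v$ is bounded by $C(M)$ as long as $u\leq M$. Hence \eqref{a6} and Lemma \ref{l0} give \eqref{b2}, and H\"older continuity of $u$ in $x$ for $t>0$. Schauder estimates for the oxygen equation then make $\nabla v$ and $\nabla^2v$ H\"older continuous in $(x,t)$ for $t>0$. When $\tau=0$, the regularity in time follows from the elliptic estimates for $v(t)-v(s)$. The Schauder estimates for the conormal problem \cite{LSU,Li} give first $u\in C^{1+\alpha,(1+\alpha)/2}$ and then $u\in C^{2+\alpha,1+\alpha/2}$ for $t>0$, with some $\alpha>0$. Thus the solution is classical.
\end{proof}

\textbf{\emph{Proof of Theorem \ref{t2}}.}
The oxygen concentration is bounded independently of $u$ and $\tau$. So by \eqref{h3} there is $K$ such that the drift $b=S(x,u,v)\nabla v$ satisfies $|b|\leq K|\nabla v|$. Let $M_*\geq M_0$ be the bound that Theorem \ref{t1} gives for this $K$ and for the number $M_0$ of Lemma \ref{l9}.

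We first prove Part (i). For $\tau=0$, Theorem \ref{t1} applies on $[0,T]$ for every $T<T_{\max}$ and gives $u\leq M_*$. By Lemma \ref{l9}, $T_{\max}=\infty$ and \eqref{bd} holds.

We turn to Part (ii). Put $M=M_*+1$ and suppose that $u\leq M$ on $[0,T]$, where $t_0<T<T_{\max}$. For each $t$, let $\hat v(t)$ solve
\[
\Delta\hat v=u(t)\hat v\quad\text{in }\Om,\qquad\pt_\nu\hat v=\ka(\lambda-\hat v)\quad\text{on }\pt\Om.
\]
Fix $t\in[t_0,T]$ and assume $\sqrt\tau\leq t_0/2$. For $s\in[t-\sqrt\tau,t]$, the function $z(s)=v(s)-\hat v(t)$ satisfies the homogeneous Robin condition and
\[
\tau z_s-\Delta z+u(s)z=\big(u(t)-u(s)\big)\hat v(t).
\]
By \eqref{b1} and \eqref{b2},
\[
\|\nabla v(t)-\nabla\hat v(t)\|_{L^\infty}\leq C(M)\big(e^{-c/\sqrt\tau}+\tau^{1/8}\big).
\]
Choose $\tau_0\leq\min\{1,t_0^2/4\}$ so that the right-hand side is at most $1$ for $\tau\leq\tau_0$. This choice does not depend on $T$. Then
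\[
|b|\leq K(1+|\nabla\hat v|)\quad\text{on }[t_0,T].
\]
Theorem \ref{t1} applies to $(u,\hat v)$ with initial time $t_0$, and gives $u\leq M_*$ on $[0,T]$. By continuity, $u$ never reaches the value $M=M_*+1$. Lemma \ref{l9} now gives $T_{\max}=\infty$ and \eqref{bd}, uniformly for $0<\tau\leq\tau_0$.
\endProof

\setlength{\bibsep}{0.5ex}
\end{document}
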